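\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathscr A}
\newcommand{\V}{\mathscr V}
\newcommand{\B}{\mathscr B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of the Derivative Formulae for Kohn-Laplacian Type Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's Bismut-type and Driver-type derivative formulae for Kohn-Laplacian type semigroups on $\R^{m+d}$, with the same weights and the same moment bounds. One Gaussian integral, taken in a Sobolev space over the Wiener space, replaces both lemmas of the original proof. Linearity and scaling then bound the weights, which never have to be computed. The argument uses only the H\"ormander condition, so it also removes the diagonal dominance assumption from the theorem.
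\end{abstract}

\noindent AMS subject classification: 60H07, 60J60, 35H20.\\
Keywords: Kohn-Laplacian type operator, derivative formula, Malliavin calculus, gradient estimate.

\section{Introduction}

Gradient bounds for the heat semigroup of the Heisenberg group were obtained in \cite{DM,Li,BBBC}, and larger classes of subelliptic operators were treated through generalized curvature conditions in \cite{BG,BGM}. For a family of semigroups containing the Heisenberg one, Wang \cite[Theorem 2.1]{W} found explicit derivative formulae of the kinds introduced by Bismut \cite{B} and Driver \cite{D}. The aim of this note is a simpler proof of that theorem.

The basic example is a planar Brownian motion together with its L\'evy area. It is the case $m=2$, $d=1$, $\sigma=I$, $A_1=\frac12\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of the It\^o equation
\begin{equation}\label{SDE}
\dd X(t)=\sigma\,\dd B(t),\qquad \dd Y_l(t)=\la A_lX(t),\dd B(t)\ra,\quad 1\le l\le d.
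\end{equation}
Here $B$ is an $m$-dimensional Brownian motion, $\sigma,A_1,\dots,A_d$ are $m\times m$ matrices, and $\sigma$ is invertible. The solution $Z=(X,Y)$ starting at $z=(x,y)\in\R^{m+d}$ is
\begin{equation}\label{SOL}
X(T)=x+\sigma B(T),\qquad
Y_l(T)=y_l+\la A_lx,B(T)\ra+\int_0^T\la A_l\sigma B,\dd B\ra ,
\end{equation}
and we put $P_Tf(z)=\E f(Z(T))$. The generator is $L=\frac12\sum_{i=1}^mX_i^2$, where
$$X_i=\sum_{k=1}^m\sigma_{ki}\partial_{x_k}+\sum_{l=1}^d(A_lx)_i\partial_{y_l},$$
up to the constant drift $\frac12\sum_l\mathrm{Tr}(A_l\sigma)\partial_{y_l}$. Adding this drift would shift $Y(T)$ by a deterministic vector and affect nothing below. Set
$$G_l=A_l\sigma-\sigma^*A_l^*,\qquad G(a)=\sum_{l=1}^da_lG_l,\quad a\in\R^d.$$
As $[X_i,X_j]=\sum_l(G_l)_{ji}\partial_{y_l}$, the H\"ormander condition says that the skew-symmetric matrices $G_l$ are linearly independent. Equivalently, for some $\lambda>0$,
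\begin{equation}\label{H}
\|G(a)\|_{HS}^2\ge\lambda|a|^2,\qquad a\in\R^d.
\end{equation}

The weights in Wang's formulae are divergences $D^*h$ of directions $h$ built from the inverse of a random matrix $Q_T$. His proof compares $Q_T$ with its diagonal by means of an extra assumption, and bounds the negative moments of the diagonal entries by a lemma from \cite{W14}. A second lemma bounds the Malliavin derivatives of the coefficients of $h$. Finally $D^*h$ is expanded into six groups of terms, which are estimated in turn.

We replace these steps by two observations. First, the integral $\int\e^{-\la Q_Ta,a\ra}\dd a$, which is a multiple of $(\det Q_T)^{-1/2}$, converges in every Sobolev space $\DD^{1,p}$. This gives the invertibility of $Q_T$ and the moments and differentiability of its inverse at once. Second, it is enough to know that $D^*h$ has finite moments, because linearity and scaling then force the stated bound.

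The directions $h$ and the computation showing that they produce the right variation of $Z(T)$ are due to Wang; we do that computation once for both formulae. Writing a negative power of a covariance determinant as a Gaussian integral is a known device in the Malliavin calculus for jump processes, see \cite{BGJ}, and the use of Fourier series for quadratic Brownian functionals goes back to L\'evy \cite{Le}. Driver and Melcher \cite{DM} and Melcher \cite{M} combine directions of the same type with scaling. The general argument in \cite{M} rests on the non-degeneracy theorem for Malliavin matrices under the H\"ormander condition and on the Sobolev continuity of $D^*$, and we need neither. Negative moments for the uncentred analogue of $Q_T$ were obtained by small ball estimates in \cite{DEM}. More recently, Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} derived a Bismut-type formula with a different weight on free step-two Carnot groups, using Legendre expansions, Wishart matrices and a change of probability.

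Section 2 contains the theorem, its corollary on gradient estimates and couplings, and their proofs. The Poincar\'e inequalities in the later sections of \cite{W} are separate results and are not considered here.

\section{Derivative formulae}

Our only assumption is \eqref{H}. In \cite{W} it is assumed instead that every $G_l$ is non-zero and that, for some $\theta\in[0,1)$,
\begin{equation}\tag{A1}
\sum_{l\ne k}|a_la_k\la G_lw,G_kw\ra|\le\theta\sum_{l}a_l^2|G_lw|^2,\qquad a\in\R^d,\ w\in\R^m.
\end{equation}
If $w$ lies outside the kernels of all $G_l$, then (A1) makes $G_1w,\dots,G_dw$ linearly independent vectors of $w^\perp$. So Wang's assumption implies \eqref{H} and forces $d\le m-1$, whereas \eqref{H} allows every $d\le m(m-1)/2$.

Fix $T>0$. Let $\HH$ be the Cameron--Martin space of $(B(t))_{t\in[0,T]}$, with $|g|_\HH^2=\int_0^T|g'|^2\dd t$. Let $D$ be the Malliavin gradient, $D_gF=\la DF,g\ra_\HH$, and let $(D^*,\D(D^*))$ be its adjoint. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$ and $\DD^{1,p}$ for the usual Banach space with norm $\|F\|_{1,p}=\|F\|_p+\||DF|_\HH\|_p$. By the Leibniz rule and H\"older's inequality,
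$$\A:=\bigcap_{2\le p<\infty}\DD^{1,p}$$
is an algebra. Besides the chain rule for $C^1$ functions with bounded derivatives, we use three basic rules \cite[Sections 1.2 and 1.3]{N}.
\begin{itemize}
\item[(R1)] If $\beta\in L^2(\mathbb P;\HH)$ is adapted, then $\beta\in\D(D^*)$ and $D^*\beta=\int_0^T\la\beta',\dd B\ra$.
\item[(R2)] If $F\in\DD^{1,2}$ and $\beta\in\D(D^*)$, and if $F\beta$ and $FD^*\beta-D_\beta F$ are square integrable, then $F\beta\in\D(D^*)$ and $D^*(F\beta)=FD^*\beta-D_\beta F$.
\item[(R3)] For a constant matrix $M$, the integral $\int_0^T\la MB,\dd B\ra$ lies in $\DD^{1,2}$. Its derivative along a deterministic $g\in\HH$ is $\int_0^T\la Mg,\dd B\ra+\int_0^T\la MB,g'\ra\dd t$.
\end{itemize}

Let $\bar B=\frac1T\int_0^TB(t)\dd t$ and $\hat B(t)=B(t)-\bar B$. Define $Q_T=(q_{lk})_{1\le l,k\le d}$ by
$$q_{lk}=\int_0^T\la G_l\hat B(t),G_k\hat B(t)\ra\dd t .$$
Given the initial point $(x,y)$ and a direction $(u,v)\in\R^{m+d}$, define $\eta,\tilde\alpha,\alpha\in\R^d$ by
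$$\eta_l=v_l-\la\sigma^{-1}u,A_lx\ra,\qquad
\tilde\alpha_l=\eta_l-\la\sigma^{-1}u,G_l\bar B\ra,\qquad
\alpha_l=\tilde\alpha_l-\la A_lu,B(T)\ra .$$
The matrix $Q_T$ and the vectors $\alpha,\tilde\alpha$ are those of \cite{W}. Since $G(a)=0$ implies $Q_Ta=0$, condition \eqref{H} is necessary for $Q_T$ to be invertible.

\subsection{Main results}

\begin{thm}\label{T}
Assume \eqref{H}, and let $T>0$ and $(x,y),(u,v)\in\R^{m+d}$. Then $Q_T$ is almost surely invertible. Define $h,\tilde h$ by $h(0)=\tilde h(0)=0$ and
$$h'(t)=\frac{\sigma^{-1}u}T+G(Q_T^{-1}\alpha)\hat B(t),\qquad
\tilde h'(t)=\frac{\sigma^{-1}u}T+G(Q_T^{-1}\tilde\alpha)\hat B(t).$$
The following hold, with constants depending only on $p$, $\sigma$ and the $A_l$.
\begin{enumerate}
\item[$(1)$] $h,\tilde h\in\D(D^*)$, and for every $p>1$,
$$\|D^*h\|_p+\|D^*\tilde h\|_p\le c_p\Big(\frac{|u|}{\sqrt T}+\frac{|\eta|}T\Big)
\le\frac{c_p'}T\big\{|v|+|u|(|x|+\sqrt T)\big\}.$$
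\item[$(2)$] $P_T(\nabla_{(u,v)}f)(x,y)=\E[f(Z(T))D^*h]$ for $f\in C_b^1(\R^{m+d})$.
\item[$(3)$] $\nabla_{(u,v)}P_Tf(x,y)=\E[f(Z(T))D^*\tilde h]$ for $f\in C_b^1(\R^{m+d})$.
\end{enumerate}
Hence, for $p>1$ and $f\in C_b^1(\R^{m+d})$, we have at $(x,y)$
$$|P_T\nabla_{(u,v)}f|+|\nabla_{(u,v)}P_Tf|\le\frac{c_p''}T\big\{|v|+|u|(|x|+\sqrt T)\big\}(P_T|f|^p)^{1/p}.$$
\end{thm}

The $p$-th power of the last bound in (1) is the moment estimate stated in \cite{W}. The bound in terms of $\eta$ gives the corollary of \cite{W} without using the group structure. Let
$$\Gamma(f)=\frac12\sum_{i=1}^m(X_if)^2,\qquad
\rho(z,z')=\sup\{|f(z)-f(z')|:f\in C^1,\ \Gamma(f)\le1\}.$$

\begin{cor}\label{C}
Assume \eqref{H}. For $t>0$, $p>1$ and $f\in\B_b(\R^{m+d})$ we have $P_tf\in C^1$ and
\begin{equation}\label{GR}
\sqrt{\Gamma(P_tf)}\le\frac{C_p}{\sqrt t}(P_t|f|^p)^{1/p},
\end{equation}
where $C_p$ does not depend on $t$ or $f$. Moreover,
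$$\|P_t(z,\cdot)-P_t(z',\cdot)\|_{var}\le \frac{C\rho(z,z')}{\sqrt t}$$
for a constant $C$, the diffusion has a successful coupling from any two initial points, and bounded time-space harmonic functions are constant.
\end{cor}

\subsection{Proofs}

The map $t\mapsto B_i(t)$ is continuous in every $\DD^{1,p}$. Hence the entries of $\bar B$, $Q_T$, $\alpha$ and $\tilde\alpha$ belong to $\A$. The only lemma we need says that the same is true for the inverse matrix.

\begin{lem}\label{L}
Assume \eqref{H} and let $T=1$. Then $Q:=Q_1$ is almost surely invertible, and the entries of $Q^{-1}$ belong to $\A$.
\end{lem}

\begin{proof}
Put $\Phi_a=\e^{-\la Qa,a\ra}$. Since $Q$ is non-negative definite,
\begin{equation}\label{GI}
(\det Q)^{-1/2}=\pi^{-d/2}\int_{\R^d}\Phi_a\,\dd a,
\end{equation}
both sides being infinite when $Q$ is singular. Fix $p\ge2$. We show that this integral converges in $\DD^{1,p}$.

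The vectors $\xi_n=\sqrt2\int_0^1\sin(n\pi t)\,\dd B(t)$, $n\ge1$, are independent standard Gaussians in $\R^m$. Integration by parts gives $\sqrt2\int_0^1\cos(n\pi t)\hat B(t)\dd t=-\xi_n/(n\pi)$. By Bessel's inequality, for every $N\ge1$,
$$\la Qa,a\ra=\int_0^1|G(a)\hat B(t)|^2\dd t\ge\frac1{(N\pi)^2}\sum_{n=1}^N|G(a)\xi_n|^2 .$$
For $s>0$, condition \eqref{H} and the inequality $\det(I+S)\ge1+\mathrm{Tr}\,S$ for $S\ge0$ give
$$\E\,\e^{-s|G(a)\xi_n|^2}=\det\big(I+2sG(a)^*G(a)\big)^{-1/2}\le(1+2s\lambda|a|^2)^{-1/2}.$$
Taking $s=2p/(N\pi)^2$, we get $\|\Phi_a\|_{2p}\le(1+2s\lambda|a|^2)^{-N/(4p)}$.

The chain rule gives $D\Phi_a=-\Phi_a\sum_{l,k}a_la_kDq_{lk}$. So $a\mapsto\Phi_a$ is continuous in $\DD^{1,p}$, and by H\"older's inequality
$$\|\Phi_a\|_{1,p}\le C(1+|a|^2)\|\Phi_a\|_{2p}\le C(1+|a|^2)(1+2s\lambda|a|^2)^{-N/(4p)}.$$
This is integrable over $\R^d$ once $N>2p(d+2)$. Thus \eqref{GI} converges as a Bochner integral in each $\DD^{1,p}$, that is, $(\det Q)^{-1/2}\in\A$. In particular $\det Q>0$ almost surely. As $\A$ is an algebra, Cramer's rule finishes the proof.
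\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
(1) The argument is the same for $h$ and $\tilde h$. Suppose first that $T=1$. Let $\V$ be the vector space of those $\beta\in\D(D^*)$ for which $|\beta|_\HH$ and $D^*\beta$ have moments of all orders. By (R1) and the Burkholder--Davis--Gundy inequality, $\V$ contains the paths $t\mapsto tw$ for $w\in\R^m$ and $t\mapsto\int_0^tG_kB(s)\dd s$. By (R2) and H\"older's inequality, $\V$ is stable under multiplication by $\A$. Now $a:=Q_1^{-1}\alpha$ has entries in $\A$ by Lemma \ref{L}, and
$$h(t)=t\big(\sigma^{-1}u-G(a)\bar B\big)+\sum_{k=1}^da_k\int_0^tG_kB(s)\dd s .$$
Therefore $h\in\V$. Moreover, $h$ depends on the data only through $(u,\eta)$, and it does so linearly. A linear map from $\R^{m+d}$ to $L^p(\mathbb P)$ is bounded, so
\begin{equation}\label{ONE}
\|D^*h\|_p\le c_p(|u|+|\eta|).
\end{equation}

For general $T$, let $Q^\circ,\alpha^\circ,h^\circ$ be the time-one objects built from the Brownian motion $B^\circ(s)=T^{-1/2}B(Ts)$ and the data $(u/\sqrt T,\eta/T)$. Then
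$$Q_T=T^2Q^\circ,\qquad\alpha=T\alpha^\circ,\qquad h(t)=\sqrt T\,h^\circ(t/T).$$
In particular $Q_T$ is invertible. The map $g\mapsto\sqrt T\,g(\cdot/T)$ sends $B^\circ$ to $B$ and is unitary between the two Cameron--Martin spaces, so it preserves divergences. Hence $h\in\D(D^*)$ and $D^*h=D^*h^\circ$. Applying \eqref{ONE} to $h^\circ$ gives the first bound in (1), and the second follows from $|\eta|\le|v|+C|u||x|$.

(2) and (3). Apply (R3) to \eqref{SOL} and integrate the Wiener integral by parts. For deterministic $g\in\HH$ this gives $D_gX(T)=\sigma g(T)$ and
$$D_gY_l(T)=\la A_lx,g(T)\ra+\la A_l\sigma g(T),B(T)\ra+\int_0^T\la G_lB,g'\ra\dd t .$$
For each path of $B$ these are continuous linear forms in $g$. They therefore identify $DZ(T)$, and remain valid for random $g$. Take $g'=\sigma^{-1}u/T+G(a)\hat B$ with any random $a\in\R^d$. Since $\int_0^T\hat B\,\dd t=0$, we have
$$g(T)=\sigma^{-1}u,\qquad\int_0^T\la G_lB,g'\ra\dd t=\la G_l\bar B,\sigma^{-1}u\ra+(Q_Ta)_l .$$
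By the definition of $\alpha$, this means $D_gZ(T)=(u,\,v-\alpha+Q_Ta)$. Choosing $a=Q_T^{-1}\alpha$ and $a=Q_T^{-1}\tilde\alpha$, we find
$$D_hZ(T)=(u,v),\qquad
D_{\tilde h}Z(T)=\big(u,(v_l+\la A_lu,B(T)\ra)_{1\le l\le d}\big)=\nabla_{(u,v)}Z(T),$$
where the last term is the derivative of \eqref{SOL} in the initial point. For $f\in C_b^1$ and $g\in\D(D^*)$, the chain rule and the definition of $D^*$ give
$$\E\la\nabla f(Z(T)),D_gZ(T)\ra=\E[f(Z(T))D^*g].$$
For $g=h$ this is (2). For $g=\tilde h$ it is (3), since dominated convergence allows differentiation under the expectation. The final estimate follows from H\"older's inequality and (1) with exponent $p/(p-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The value of $X_i$ at $(x,y)$ is the direction $(u,v)$ with $u_k=\sigma_{ki}$ and $v_l=(A_lx)_i$, for which $\eta=0$. So (1), (3) and H\"older's inequality give \eqref{GR} for $f\in C_b^1$.

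Write $Z^z$ and $W_\zeta^z$ for $Z(t)$ and $D^*\tilde h$ when $T=t$, the initial point is $z$ and the direction is $\zeta$. Both are affine in $z$, and $W_\zeta^z$ is linear in $\zeta$. Integrating (3) gives
\begin{equation}\label{INT}
P_tf(z+\zeta)-P_tf(z)=\int_0^1\E\big[f(Z^{z+s\zeta})W_\zeta^{z+s\zeta}\big]\dd s .
\end{equation}
Both sides are integrals of $f$ against finite signed measures, so \eqref{INT} extends to $f\in\B_b$, and by (1) it shows that $P_tf\in C_b$. For $f\in C_b$ the integrand is continuous in $z$. Hence $P_tf\in C^1$, and (3) and \eqref{GR} hold for such $f$. For $f\in\B_b$, apply this to $P_tf=P_{t/2}(P_{t/2}f)$ and use $|P_{t/2}f|^p\le P_{t/2}|f|^p$.

The total variation bound follows from \eqref{GR} and the definition of $\rho$. By \eqref{INT} and (1), we also have $\|P_t(z,\cdot)-P_t(z',\cdot)\|_{var}\to0$ as $t\to\infty$ for all $z,z'$. This convergence is equivalent to the existence of successful couplings, and to the constancy of bounded time-space harmonic functions \cite{CG}.
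\end{proof}

\end{document}
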